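\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
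\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sy}{\mathsf y}
\newcommand{\sg}{\mathsf s}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm d}

\title{The sharp time cutoff for Brownian trace fluctuations\\of Grover walks on random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find the optimal cutoff in the functional central limit theorem for
squared traces of Grover walks on random $N$-lifts of a fixed connected
simple $d$-regular graph, $d\geq3$. Nagata and Suzuki proved this theorem for
windows ending at a time $R$ with $R^4(d-1)^R/N\to0$. We prove it for every
growing window with $R=o(N^{2/3})$, and show that it fails at the scale
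$N^{2/3}$. More precisely, for $R\leq N^{2/3+o(1)}$ the Brownian limit holds
once the centring at time $s$ is lowered by $s/(m_0N)$, where $m_0$ is the
number of base edges. This correction is the second-order term of the
orthogonal-class form factor. In that range, the uncorrected theorem holds for
a window of length $M\to\infty$ if and only if $R\sqrt M/N\to0$. The results
cover bipartite bases, both trace centrings, and joint convergence with
low-degree statistics. The proof combines a local law near the band edges with
an approximate orthogonal invariance of the lift, valid to all orders, which
yields a loop equation with an error close to $1/N$.
\end{abstract}

\section{Introduction and main results}\label{sec:main}
For how long can the squared traces of a quantum walk on one random graph be
averaged before the cumulative error stops being a driftless Brownian motion?
Nagata and Suzuki \cite{NS} proved a Brownian limit for Grover walks on random
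$N$-lifts, for times below $\log_{d-1}N$. That restriction comes from a Poisson
approximation of cycle counts. At much later times a typical closed walk is no
longer a simple cycle, and the traces result from cancellations among
exponentially many walks.

We show that the true cutoff is $N^{2/3}$. Below it, the full conclusion of
\cite[Theorem 1.1]{NS} holds. At that scale an explicit drift appears.
Theorem~\ref{thm:main} treats both regimes, and Corollary~\ref{cor:sharp} states
the resulting necessary and sufficient condition.

\paragraph{Main contributions.}
Over a window of length $N^{2/3}$, a bias of order $N^{-1/3}$ in each summand
changes the limit. Gaussian asymptotics for individual traces are therefore
insufficient. Proposition~\ref{prop:rot} shows that when finitely many edges
are cut, the law of the remaining graph is nearly invariant under rotations of
the loose ends. The error is close to $1/N$, although the expansion parameter
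is only about $N^{-1/6}$. Theorem~\ref{thm:loop} converts this into a loop
equation. Theorem~\ref{thm:local} and Proposition~\ref{prop:pert} supply the
bounds needed to apply it.

\subsection{Model and observables}
Fix a finite connected simple $d$-regular graph $B$, $d\geq3$, with $n_0$
vertices and $m_0$ edges. The random $N$-lift $G_N$ has vertex set
$V(B)\times[N]$ and an independent uniform perfect matching above each base
edge. Its Grover matrix is indexed by directed edges:
\[
 (U_{G_N})_{e,f}=\tfrac2d\mathbf 1_{\{t(f)=o(e)\}}-\mathbf 1_{\{e=\bar f\}}.
\]
Here $o(e)$, $t(e)$ and $\bar e$ are the origin, terminus and reversal of $e$.
Let $\fp=2$ if $B$ is bipartite and $\fp=1$ otherwise, and put
\[
 q=d-1,\qquad r_d=\frac{2\sqrt q}d,\qquad \alpha_d=\arccos r_d,\qquad
 c_d=\frac4\pi\arcsin r_d,\qquad \sigma_B=2\sqrt{\fp c_d}.
\]
Write $H_G$ for the non-backtracking matrix of a graph $G$, and set
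$W_{N,k}=\Tr H_{G_N}^k$, $b_k=\Tr H_B^k$ and $w_k^*=\sum_{i\mid k}b_i$.
With $\mathrm T_k$ the Chebyshev polynomials, define $a_{s,k}$ by
$\mathrm T_s(r_dx)=\sum_ka_{s,k}\mathrm T_k(x)$. The two centred traces of
\cite{NS} are
\[
 \cA_N^0(s)=\Tr U_{G_N}^s-\E[\Tr U_{G_N}^s],\qquad
 \cA_N^*(s)=\sum_{k=1}^sa_{s,k}q^{-k/2}(W_{N,k}-w_k^*).
\]
The second equals $\Tr U_{G_N}^s$ minus an explicit deterministic quantity
\cite[Proposition 9.1]{NS}. The low-degree statistics are
$Y_{N,k}=q^{-k/2}(W_{N,k}-\E[W_{N,k}])$, with limits in law $Y_k$.
For $\star\in\{0,*\}$, the cumulative averaging error is
\[
 \cZ^\star_{N,t,M}(v)=\frac1{\sqrt M}\sum_{h=0}^{\lfloor Mv\rfloor-1}
 \left\{\frac{\cA_N^\star(t+h)^2}{t+h}-c_d\right\},\qquad0\leq v\leq1.
\]
Standard Brownian motion is denoted by $W$.

\subsection{Time averaging up to the critical scale}
\begin{theorem}[Functional limit with second-order centring]\label{thm:main}
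Let $t=t_N$ and $M=M_N$ be positive integers such that
\begin{equation}\label{eq:range}
 M\longrightarrow\infty,\qquad R=t+M\leq N^{2/3+o(1)}.
\end{equation}
Then, for either trace centring,
\begin{equation}\label{eq:main}
 \cZ^\star_{N,t,M}(v)+\frac1{m_0N\sqrt M}\sum_{h=0}^{\lfloor Mv\rfloor-1}(t+h)
 \ \Longrightarrow\ \sigma_BW(v)
\end{equation}
in $D([0,1])$ with the $J_1$ topology, and in $C([0,1])$ after polygonal
interpolation. Moreover $\|\cZ^0_{N,t,M}-\cZ^*_{N,t,M}\|_\infty\to0$ in
probability. For each fixed $L_0\geq3$, the convergence is joint with
$(Y_{N,k})_{k=3}^{L_0}$, and $W$ is independent of $(Y_k)_{k=3}^{L_0}$.
\end{theorem}

The deterministic term in \eqref{eq:main} is nondecreasing in $v$, and its
terminal value is comparable to $R\sqrt M/N$. This gives the following
consequence.

\begin{corollary}[Sharp cutoff]\label{cor:sharp}
Under \eqref{eq:range}, $\cZ^\star_{N,t,M}\Rightarrow\sigma_BW$ if and only if
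$R\sqrt M/N\to0$. In particular, this convergence holds whenever $M\to\infty$
and
\[
 R=o(N^{2/3}).
\]
If instead $t/N^{2/3}\to a\geq0$ and $M/N^{2/3}\to b>0$, then
\[
 \cZ^\star_{N,t,M}(v)\Longrightarrow
 \sigma_BW(v)-\frac{\sqrt b}{m_0}\Bigl(av+\frac{bv^2}2\Bigr).
\]
\end{corollary}

Thus the hypothesis $R^4q^R/N\to0$ of \cite[Theorem 1.1]{NS} can be replaced by
$R^3/N^2\to0$. The windows with $t=1$ show that no larger cutoff works for all
windows below it. Dividing \eqref{eq:main} by $\sqrt M$ also shows that the time
average of $\cA_N^\star(s)^2/s$ converges in probability to $c_d$ throughout
\eqref{eq:range}.

\subsection{Outline of the proof}
We use the generating matrix $T$ of non-backtracking paths between half-edges.
On a tree, its entries on a single edge vanish. Switching two typical edges is
therefore a small perturbation of $T$, even at fixed degree. This leads to a
local law, and to bounds on the effect of a local change on the traces.

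To prove rotation invariance, we replace each loose end by the $q^\ell$ leaves
of the tree behind it. Its unit vector becomes a normalised sum of $q^\ell$
independent vectors, which is nearly Gaussian. The failure of invariance at a
given order is then a small multiple of itself, plus failures at higher orders.
A downward induction removes them all.

Infinitesimal rotations give the loop equation. Its linear part produces
Gaussian moments for the cumulative error. Of its three terms of relative size
$R/N$, two average out and the third gives the drift. Times $R=N^{o(1)}$ are
handled separately by polynomial interpolation in $1/N$.

\subsection{Relation to earlier work}
\paragraph{Trace fluctuations and form factors.}
The observables, the constants $c_d$ and $\sigma_B$, and the energy estimate
quoted in Section~\ref{sec:inputs} are from \cite{NS}. For uniform regular
graphs of fixed degree, Lee \cite{Lee} proves a mesoscopic central limit theorem
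at spectral scales much larger than $1/\log N$, which again corresponds to
logarithmic times. Maltsev and Osman \cite{MO} obtain mesoscopic variances for
quantum graphs with additional continuous randomness. For Wigner matrices,
Cipolloni, Erd\H os and Schr\"oder \cite{CES} obtain form-factor asymptotics for
times $t\ll N^{5/11}$. The second-order term of the orthogonal form factor was
explained semiclassically by Sieber and Richter \cite{SR}, and for quantum graphs
by Berkolaiko, Schanz and Whitney \cite{BSW}. We know of no earlier proof of this
term, even after time averaging, for random lifts or for adjacency matrices of
random regular graphs of fixed degree.

\paragraph{Local laws.}
Resampling the boundary of a ball is the method of Bauerschmidt, Huang and Yau
\cite{BHY}, developed in \cite{HY,HMY}. Huang and Xu \cite{HX} prove a local law
for lifts of general bases, down to scales $(\log N)^C/N$.
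Theorem~\ref{thm:local} overlaps with theirs. We prove the form that we need,
since the same lemmas are used again in other norms. Discarding small subgraphs
with two cycles follows Friedman and Bordenave; see \cite{Bo}.
Lemma~\ref{lem:tail} is a variant of Chatterjee's concentration argument for
exchangeable pairs \cite{Ch}.

\paragraph{Loop equations and moment methods.}
Deriving central limit theorems from loop equations goes back to Johansson
\cite{Jo}. Microscopic loop equations for regular graphs appear in
\cite{HMY,BH,HHW}, and bulk universality at fixed degree is proved in
\cite{HHW,OAI}. Closest to Section~\ref{sec:rot} is the work of He, Huang and
Wang \cite{HHW}. Building on the Gaussian waves of Backhausz and Szegedy
\cite{BS}, they obtain loop equations in the microscopic limit by combining
switchings with rotations of Gaussian eigenvector marks. We also combine these
two operations, but need a quantitative identity at finite $N$. The
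interpolation in Section~\ref{sec:short} is the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTV}.

\paragraph{Conventions.}
All statements are for sufficiently large $N$. A constant $C$ in an exponent
such as $N^{C\delta}$ depends only on $B$. Other constants may also depend on
parameters declared fixed. We write $\avg$ for a uniform average and
$\langle\cdot,\cdot\rangle$ for the bilinear scalar product. Covariances are
also bilinear. The Euclidean, operator and Frobenius norms are $|\cdot|$,
$\|\cdot\|_{\op}$ and $\|\cdot\|_F$.

\paragraph{Organisation.}
Section~\ref{sec:inputs} contains the algebra.
Sections~\ref{sec:resample}--\ref{sec:pert} prove the high-probability bounds.
Section~\ref{sec:rot} derives the loop equation, and
Section~\ref{sec:quadratic} applies it to quadratic statistics.
Section~\ref{sec:functional} proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} interprets the drift and states what remains open.

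\section{Spectral representation and notation}\label{sec:inputs}
\subsection{Results used from Nagata and Suzuki}
Put $\fe(k)=1+(\fp-1)(-1)^k$ and
\[
 \mathcal I_d=\{\theta\in[-\pi,\pi]:|\cos\theta|\leq r_d\},\qquad
 \Gamma_d(h)=\frac1\pi\int_{\mathcal I_d}e^{ih\theta}\dd\theta.
\]
Then $\Gamma_d(0)=c_d$, $|\Gamma_d(h)|\leq C/(1+|h|)$, and $\Gamma_d$ vanishes
at odd integers. We use the following facts.
\begin{enumerate}
\item[(I1)] $H_B$ is irreducible with period $\fp$ \cite[Lemma 7.1]{NS}.
\item[(I2)] For $s,s',k\geq1$ one has $|a_{s,k}|\leq\sqrt2$ and
\begin{equation}\label{eq:energy}
 \sum_{k\geq1}2k\,\fe(k)\,a_{s,k}a_{s',k}=\sqrt{ss'}\,\fe(s)\Gamma_d(s-s')+O(1).
\end{equation}
The Toeplitz matrices of $\Gamma_d$ have norm at most $2$, and
$\sum_h\Gamma_d(h)^2=2c_d$ \cite[Lemmas 6.1 and 7.4, Theorem 6.4]{NS}.
\item[(I3)] At fixed indices, $(\cA_N^*(s),Y_{N,k})$ converge jointly in law to
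$(P_s,Y_k)$, which are finite linear combinations of independent centred Poisson
variables. The covariance of $(P_s)$ has the form on the right of
\eqref{eq:energy}. There is a centred Gaussian field $(P^{\mathrm G}_s)$ with the
same covariance such that $\sup_s\|P_s^2-(P_s^{\mathrm G})^2\|_{L^p}<\infty$ for
each finite $p$. For any $t\geq1$ and $M\to\infty$, the cumulative error built
from $P_s$ converges to $\sigma_BW$, jointly with and independently of
$(Y_k)_{k\leq L_0}$ \cite[Theorem 4.1, Lemma 5.1, Propositions 7.3, 10.1 and
10.3]{NS}.
\end{enumerate}

\subsection{The half-edge resolvent}
A half-edge $a$ of the lift consists of a directed base edge, called its
\emph{type}, and a sheet. It is attached to a vertex $o(a)$ and matched with a
half-edge $\bar a$. Let $\Sigma$ be the matrix of this matching, let
$(Jf)(a)=f(o(a))$, and put $Q=JJ\tp-I$. The adjacency matrix is
$A=J\tp\Sigma J$. A \emph{path} of length $k$ from $x$ to $y$ enters $o(x)$
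through the half-edge $x$, crosses $k$ edges, and leaves through $y$, without
ever backtracking. These paths are counted by $Q(\Sigma Q)^k$. Let $\len(x,y)$
be the least length of such a path.

Let $\Pi$ project onto the functions with sum zero on each type. It commutes
with $Q$ and $\Sigma$. We call its range, and the corresponding vertex space of
dimension $n=n_0(N-1)$, the \emph{new sector}. For $0<|u|<q^{-1/2}$ set
\[
 \zeta=\sqrt q\,u,\qquad z=u^{-1}+qu,\qquad g=\frac u{1-u^2}.
\]
Here $g(z)=\int(z-\lambda)^{-1}\rho_d(\lambda)\dd\lambda$ for the Kesten--McKay
density $\rho_d(\lambda)=d\sqrt{4q-\lambda^2}/(2\pi(d^2-\lambda^2))$.
On the new sector define
\[
 \sG=(z-A)^{-1},\quad T=(Q^{-1}-u\Sigma)^{-1},\quad
 L=-\log\det(I-u\Sigma Q),\quad \Xi=\Tr\sG-ng.
\]
Extend $\sG$ and $T$ by zero on the complement. Both are symmetric, and each row
of $T$ sums to zero over each type.

\begin{lemma}[Exact identities]\label{lem:identities}
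Put $P=I+u\Sigma$, $\mathbf t_a=T_{a\bar a}$ and
$\gamma_x=u^{-1}\{\sG_{xx}-g(1-1/N)\}$. Then
\begin{gather}
 J\sG J\tp=g\,(PTP+P\Pi),\label{eq:TG}\\
 (I-u^2A+qu^4)\gamma=u(1-u^2)J\tp\mathbf t,\qquad
 (1+u^2)T_{aa}=\gamma_{o(a)}-u^2\gamma_{o(\bar a)}-2u\mathbf t_a,\label{eq:diag}\\
 \partial_uL=\sum_a\mathbf t_a=u^{-2}(1-\zeta^2)\,\Xi.\label{eq:Xi}
\end{gather}
If primes refer to a second lift and $\Delta=\Sigma'-\Sigma$, then
\begin{equation}\label{eq:res}
 T'-T=uT\Delta T'=uT'\Delta T,\qquad
 \partial_u(L'-L)=\Tr\{(I+u\Delta T')\Delta\,\partial_u(uT)\}.
\end{equation}
\end{lemma}
\begin{proof}
We have $Q^{-1}-u\Sigma=q^{-1}JJ\tp-P$ and $q-J\tp P^{-1}J=-g(z-A)$, so
Woodbury's formula gives \eqref{eq:TG}. Let $x=o(a)$, $y=o(\bar a)$ and
$\tilde\gamma_a=u^{-1}\{\sG_{xy}-ug(1-1/N)\}$. The block of \eqref{eq:TG} on
$\{a,\bar a\}$ gives
\[
 (1-u^2)T_{aa}=\gamma_x-2u\tilde\gamma_a+u^2\gamma_y,\qquad
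 (1-u^2)\mathbf t_a=(1+u^2)\tilde\gamma_a-u(\gamma_x+\gamma_y).
\]
The diagonal of $(z-A)\sG$ gives $\sum_{o(a)=x}\tilde\gamma_a=z\gamma_x$.
Eliminating $\tilde\gamma$ proves \eqref{eq:diag}, and summing over vertices
proves \eqref{eq:Xi}. The first part of \eqref{eq:res} is the resolvent
identity. For the second, differentiate $L'-L=-\log\det(I-u\Delta T)$ and use
$(I-u\Delta T)^{-1}=I+u\Delta T'$.
\end{proof}

\subsection{The trace generating function}
For $|w|<1$ put $z=\frac d2(w^{-1}+w)$ and $\sy=\frac d2(w^{-1}-w)$. Then $u$ and
$\zeta$ are functions of $w$, and
\[
 j(w):=\frac{w\,\partial_wu}u=\frac{\sy}{u^{-1}-qu}
 =\frac{1-w^2}{\sqrt{1-2w^2\cos2\alpha_d+w^4}}.
\]
The two Chebyshev expansions
\begin{equation}\label{eq:cheb}
 \frac{\sy}{z-\lambda}=1+2\sum_{s\geq1}w^s\mathrm T_s(\lambda/d)
 =j\Bigl(1+2\sum_{k\geq1}\zeta^k\mathrm T_k\bigl(\lambda/(2\sqrt q)\bigr)\Bigr)
\end{equation}
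show that $j\zeta^k=\sum_sa_{s,k}w^s$ for $k\geq1$. Our basic random function is
\[
 \sA(w)=\sy\,\Xi=w\,\partial_wL .
\]
It is analytic in the unit disc, and near zero it equals
$j\sum_k(W_{N,k}-b_k)u^k$. Hence
\begin{equation}\label{eq:gen}
 \sum_s\cA_N^0(s)w^s=\sA-\E\sA,\qquad
 \sum_s\cA_N^*(s)w^s=\sA-j\sum_{m\geq2}\sum_{i\geq3}b_iu^{mi}.
\end{equation}
By (I1), the double sum is $O(|1-\zeta^4|^{-1})$.

The comparison field is $\sA^{\mathrm G}=j\sum_k\sqrt{2k\fe(k)}\,\mathsf g_k\zeta^k$,
with independent standard normals $\mathsf g_k$. Its Taylor coefficients
$\cA^{\mathrm G}(s)$ have covariance \eqref{eq:energy}. Its covariance kernel is
\[
 \cK(w,w')=j(w)j(w')\sum_{k\geq1}2k\,\fe(k)\,\zeta(w)^k\zeta(w')^k.
\]

\section{Short cycles and resampling}\label{sec:resample}
Fix a small $\delta>0$ and put $\fm=\lceil\log^4N\rceil$. Let $\Omega_\delta$ be
the event that no connected subgraph with at most $5\delta\log_qN$ edges has more
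edges than vertices. Balls are induced subgraphs. On $\Omega_\delta$, a ball of
radius $\delta\log_qN$ contains at most one cycle. Within it, two vertices are
joined by at most three non-backtracking walks of any given length.

\begin{lemma}[Geometry of the lift]\label{lem:geometry}
We have $\Prob(\Omega_\delta^c)\leq N^{-1+C\delta}$. On $\Omega_\delta$, outside
an event of probability $e^{-\fm/C}$, the following hold.
\begin{enumerate}
\item[(a)] For every $r$, at most $Cq^{4r}\fm$ vertices have a cycle in their
ball of radius $r$.
\item[(b)] All new eigenvalues have modulus at most $d-(\log N)^{-9}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subgraph violating $\Omega_\delta$ contains a connected one of minimum degree
two with exactly one more edge than vertices. There are at most $N^{C\delta}$
choices for its shape and its projection to $B$. Each has $O(1/N)$ expected
copies.

If (a) fails, there are $m=\lceil C_1q^{2r}\fm\rceil$ such vertices at mutual
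distance greater than $2r+2$. Explore the balls of $m$ given vertices in turn.
Unless (a) is trivial, fewer than $N/2$ edges are exposed, so each ball closes a
cycle with conditional probability at most $Cq^{2r}/N$. For large $C_1$ we have
$\binom{n_0N}m(Cq^{2r}/N)^m\leq e^{-m}$. Now sum over $r$.

For (b), fix a root and a spanning tree of $B$. The $m_0-n_0+1\geq3$ fundamental
closed walks act on the root fibre by independent uniform permutations. If some
have odd length, multiply the other odd ones by one of them. This gives two
closed walks of even length, generating a free group of rank two, with
independent uniform permutations $\sigma_1,\sigma_2$.

Let $S\subset[N]$ have size $s\leq N/2$. For a small absolute $\beta>0$,
\[
 \Prob(|\sigma_i(S)\setminus S|\leq\beta s)
 \leq\binom Ns^{-1}\sum_{k\leq\beta s}\binom sk\binom Nk\leq\binom Ns^{-3/4}.
\]
Outside probability $\sum_{s\geq\fm}2^{-s/2}$, every $S$ with $s\geq\fm$
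therefore has boundary at least $\beta s$ under $\sigma_1,\sigma_2$. On
$\Omega_\delta$, no nonempty $S$ with $s<\fm$ is invariant. Otherwise the reduced
words of length $k=\lceil10\log\log N\rceil$ would give $3^k$ distinct
non-backtracking walks of length at most $Ck$ from one point of $S$ to $S$,
whereas there are only $O(k\fm)$. By Cheeger's inequality,
$\sum_i|f\circ\sigma_i-f|^2\geq|f|^2/(C\fm^2)$ whenever $f$ has sum zero.

A unit new eigenvector with eigenvalue $\pm(d-\kappa)$ satisfies
$\sum_{\{x,y\}}(f(x)\mp f(y))^2=\kappa$, the sum being over edges. If $\kappa$ is
small, its restriction $f_0$ to the root fibre has $|f_0|\geq1/C$ and
$|f_0\circ\sigma_i-f_0|^2\leq C\kappa$. Thus $\kappa\geq1/(C\fm^2)$.
\end{proof}

A \emph{good set} is a set $\cG\subset\Omega_\delta$ of lifts satisfying (a) and
(b). We write $p=\Prob(\Omega_\delta\setminus\cG)$. Consider analytic functions
on a compact set of non-real spectral parameters. A seminorm on them is
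\emph{admissible} if it is bounded by a multiple of the supremum norm and
\[
 \|\zeta^kf\|\leq(1+k)^{10}\|f\|\qquad(k\geq0).
\]
The modulus at one point and the supremum norm are examples.

\begin{lemma}[Diagonal entries]\label{lem:diag}
On a good set, every admissible seminorm satisfies
\[
 \avg_a\|T_{aa}\|\leq(\log N)^C\bigl(\avg_a\|T_{a\bar a}\|+\|\Xi/u\|/N\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:diag} it suffices to bound $\avg_x\|\gamma_x\|$. The mean of
$\gamma$ is $\Xi/(un_0N)$. If $B$ is bipartite, let $\sg$ be the diagonal sign
matrix of the bipartition. It has trace zero on the new sector and anticommutes
with $A$, so $\Tr\sg\sG=0$. Thus $\gamma$ is orthogonal to the sign vector.

On the complement of the eigenvectors for $\pm d$, solve \eqref{eq:diag} by
\[
 (1-u^4)(I-u^2A+qu^4)^{-1}=\sum_{k\geq0}\zeta^{2k}q^{-k}A_k,
\]
where $A_k$ counts non-backtracking walks of length $k$. The projection of
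$q^{-k}A_k$ to this complement has bounded absolute column sums. By
Lemma~\ref{lem:geometry}(b), these sums are also at most
$CN(k+1)\exp\{-k/(C\log^9N)\}$. Their sum over $k$ with weights $(1+2k)^{10}$ is
at most $(\log N)^C$.
\end{proof}

\subsection{Switching two edges}
Choose a type uniformly, and two independent uniform half-edges $a,c$ of that
type. Let $G'$ be obtained from $G$ by matching $a$ with $\bar c$ and $c$ with
$\bar a$. The map $(G,a,c)\mapsto(G',a,c)$ is a measure-preserving involution.

Let $\cG_1$ consist of those $G\in\cG$ that have no switching in
$\Omega_\delta\setminus\cG$. Then $\Prob(\cG\setminus\cG_1)\leq CN^2p$. If the
balls of radius $6\delta\log_qN$ around $o(a)$ and $o(c)$ are disjoint trees,
the switching preserves $\Omega_\delta$. By Lemma~\ref{lem:geometry}(a),
\begin{equation}\label{eq:leave}
 \Prob(G'\notin\cG\mid G)\leq N^{-1+C_0\delta}\qquad(G\in\cG_1).
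\end{equation}
Write $\E_G[\,\cdot\,]=\E[\,\cdot\,\mathbf 1_{\{G'\in\cG\}}\mid G]$.

\begin{lemma}[Tail bound for edge averages]\label{lem:tail}
Let $f(G,a)$ be real, $O(G)=\avg_af(G,a)$ and $\lambda>0$. Suppose that
$|f|\leq\lambda N^{1-C_0\delta}/20$ on $\cG$, that $|O(G')-O(G)|\leq\lambda$ when
$G,G'\in\cG$, and that
\[
 |\E_Gf(G',a)|+\lambda^{-1}\E_G\bigl[|f(G',a)|\,|O(G')-O(G)|\bigr]
 \leq\lambda/20\qquad(G\in\cG_1).
\]
Then $\Prob(\cG,\ |O|>2\fm\lambda)\leq N^4(p+e^{-\fm})$.
\end{lemma}
\begin{proof}
Put $P_k=\Prob(\cG,\ O>k\lambda)$. For $k\geq1$, let $\chi$ be $0$ below
$k\lambda$, $1$ above $(k+1)\lambda$, and linear in between. Then
$\lambda P_{k+1}\leq\E[f(G,a)\chi(O(G));\,G\in\cG]$. On the event $G'\in\cG$,
the involution replaces the integrand by $f(G',a)\chi(O(G'))$. Both
$\chi(O(G))$ and $\chi(O(G'))$ vanish unless $O(G)>(k-1)\lambda$, and they differ
by at most $|O(G')-O(G)|/\lambda$. Use \eqref{eq:leave} on the event
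$G'\notin\cG$. We obtain $P_{k+1}\leq P_{k-1}/10+CN^3p$. Iterate, and repeat the
argument for $-f$.
\end{proof}

\subsection{Resampling the boundary of a ball}
\begin{lemma}[From averages to all entries]\label{lem:entries}
Let $\cG$ be a good set, let $\|\cdot\|_G$ be an admissible seminorm for each
$G\in\cG$, and let $\Lambda>0$. Suppose that for $G\in\cG$ and all $x,y,f$:
\begin{enumerate}
\item[(i)] $\|T_{xy}f\|_G\leq N^{C\delta}\|f\|_G$;
\item[(ii)] $\|f\|_G\leq N^{C\delta}\|f\|_{G^*}$ if $G^*\in\cG$ differs from $G$
in $O(N^\delta)$ edges;
\item[(iii)] $\avg_a\|T_{xa}\|_G$, $\avg_a\|T_{aa}\|_G$,
$\avg_a\|T_{a\bar a}\|_G$ and $\|1\|_G/N$ are at most $\Lambda$.
\end{enumerate}
Then on $\cG$, outside probability $N^4(p+e^{-\fm})$, every entry satisfies
\[
 \|T_{xy}-\pi_{xy}\|_G\leq N^{C'\delta}\Lambda .
\]
Here $\pi_{xy}$ is a power series in $u$ with nonnegative coefficients and no
terms of degree below $\len(x,y)$, and $\pi_{xy}(q^{-1/20})\leq C$.
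\end{lemma}
\begin{proof}
Put $\ell=\lfloor\delta\log_qN\rfloor$ and $K=q^\ell$. Fix $x,y$, and let $\cB$
be the ball of radius $\ell$ around $o(x)$. Let $a_i$ be the $O(K)$ half-edges
leading out of $\cB$, and put $y_i=\bar a_i$. Let $T^{\cB}$ be the generating
matrix of paths inside $\cB$. The equation $(Q^{-1}-u\Sigma)T=\Pi$ gives
\begin{equation}\label{eq:ball}
 T_{xy}=(T^{\cB}\Pi)_{xy}+\sum_ip_i\,T_{y_iy},\qquad p_i=uT^{\cB}_{xa_i}.
\end{equation}
The coefficients of $T^{\cB}_{xy}$ and $p_i$ lie between $0$ and $3$, and $p_i$
has no terms of degree below $\ell$. We claim that, outside probability
$2(p+e^{-\fm})$, all but $3\fm$ indices satisfy
\begin{equation}\label{eq:leaves}
 \|T_{y_iy}\|_G\leq N^{C\delta}\Lambda.
\end{equation}

\emph{Resampling.}
Draw independent uniform half-edges $c_i$ of the same types as the $a_i$. If
their edges are distinct and do not meet $\cB$, switch each $a_i$ with $c_i$ to
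obtain $G^*$. This is a measure-preserving involution on such pairs
$(G,(c_i))$. Given $G\in\cG$, with probability at least $1/2$ the balls of
radius $6\delta\log_qN$ around the $c_i$ are trees, disjoint from each other and
from $\cB$. Each new edge then leads into a deep tree, so
$G^*\in\Omega_\delta$. The probability that $G\in\cG$ violates the claim is
thus at most $2p$ plus twice the probability that it does so with $G^*\in\cG$.

Let $V$ be the set of half-edges of the switched edges, together with $y$. When
$G,G^*\in\cG$, the resolvent identity and (i), (ii) give
\[
 \|T_{y_iy}\|_G\leq N^{C\delta}\max_{v\in V}\|T^*_{y_iv}\|_{G^*}.
\]
Call $i$ bad if this maximum exceeds $K^4\Lambda$. By the involution, we may fix
$G^*$ and regard the $\{c_i,y_i\}$ as independent uniform edges of $G^*$ of given
types. The other elements of $V$ are then fixed.

For each bad $i$, choose one offending $v$, and draw an arrow from $i$ to $i'$
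if $v$ belongs to another edge $\{c_{i'},y_{i'}\}$. The resulting graph is
three-colourable. Among $3\fm$ bad indices there are therefore $\fm$ with no
arrows between them. Given the other edges, the $\fm$ corresponding events are
independent. Each has probability at most $CK\cdot K^{-4}$, by (iii) and
Markov's inequality. Summing over the choice of indices gives
$(CK^{-2})^{\fm}\leq e^{-\fm}$, which proves the claim.

\emph{Iteration.}
Take a union bound over $x,y$. In \eqref{eq:ball}, replacing $T^{\cB}\Pi$ by
$T^{\cB}$ and discarding the indices satisfying \eqref{eq:leaves} costs
$N^{C\delta}\Lambda$. Substitute the same expansion for each remaining
$T_{y_iy}$, and continue. Multiplication by $p_i$ has norm at most
$C\ell^{10}K^{-1/2}$, and $p_i(q^{-1/20})\leq CK^{-1/20}$. Both are smaller than
$1/(6\fm)$. Hence the errors sum geometrically, as do the retained power series
at $q^{-1/20}$. Each retained term counts a path from $x$ to $y$.
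\end{proof}

\section{A local law up to the band edges}\label{sec:local}
Put $\eta=|\im z|$ and $\omega=|1-\zeta^2|$. For bounded $z$, $\omega^2$ is
comparable to the distance from $z$ to $\{\pm2\sqrt q\}$, and
$|\partial_uz|\asymp\omega$.

\begin{theorem}[Local law]\label{thm:local}
Fix $\tau>0$, and then a sufficiently small $\delta>0$. On $\Omega_\delta$,
outside an event of probability $e^{-\log^3N}$, all $z$ with $|z|\leq2d$ and
$N\eta\omega\geq N^\tau$ satisfy
\[
 |\Xi(z)|\leq\frac{N^{C\delta}}\eta,\qquad
 |T_{xy}|\leq Cq^{-0.45\len(x,y)}+\frac{N^{C\delta}}{\sqrt{N\eta}}
 \quad\text{for all }x,y.
\]
\end{theorem}
\begin{proof}
All quantities are polynomially Lipschitz in $z$, so union bounds over
polynomial nets suffice. Fix a real $E$. Let $\mathbb D_k(\rho)$ be the disc of
radius $\rho\eta_k$ centred at $z_k=E+i\eta_k$, where $\eta_k=0.98^k\eta_0$.
Put $\Psi=(\omega/(N\eta))^{1/2}$. In the required range
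$\Psi/\omega\leq CN^{-\tau/2}$ and $\Psi^2\geq1/(CN)$. We prove by induction
that on $\mathbb D_k(1/2)$
\begin{equation}\label{eq:induction}
 \max|T_{xy}|\leq\log N,\qquad\max|\im\sG_{xx}|\leq\omega\log N,\qquad
 \nu:=\avg_a(|T_{aa}|+|T_{a\bar a}|)\leq N^{C_1\delta}\Psi .
\end{equation}
At each step, $\cG$ is the good set on which all bounds obtained so far hold. We
write $\lesssim$ for inequality up to a power of $\log N$.

Choose the constant $\eta_0$ so that $q^3|u|\leq1/2$ on $\mathbb D_0(1/2)$. There
the path series converges, and
$|T_{xy}|\leq C(q|u|)^{\len(x,y)}+C/N$. A path of length $k$ from $a$ to $a$ or
$\bar a$ forces a cycle within distance $(k+1)/2$ of $o(a)$. Thus
Lemma~\ref{lem:geometry}(a) gives \eqref{eq:induction} for $k=0$.

\emph{Enlarging the disc.}
Assume \eqref{eq:induction}. Harnack's inequality extends the bound on
$\im\sG_{xx}$ to $\mathbb D_k(3/4)$, up to a constant. The identity
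$\sum_y|\sG_{xy}|^2=|\im\sG_{xx}|/\eta$ and \eqref{eq:TG} then give
\begin{equation}\label{eq:ward}
 \avg_y|T_{xy}|^2\lesssim\Psi^2\quad\text{for every }x.
\end{equation}
The same identity gives $|\sG_{xy}(z)-\sG_{xy}(z_k)|\lesssim\omega$. Since
$|u(z)-u(z_k)|\leq C\eta/\omega\leq C\omega$, also
$|T_{xy}(z)-T_{xy}(z_k)|\lesssim\omega$. So $|T_{xy}|\lesssim1$ and
$\nu\lesssim\omega$ on $\mathbb D_k(3/4)$. The three-circles theorem applies to
$\nu$, which is the norm of an analytic vector function. It yields
\[
 \nu\leq\Lambda:=N^{C_1\delta}\Psi^{3/4}\omega^{1/4}\quad\text{on }\mathbb D_k(0.55).
\]

\emph{Improving the averages.}
Fix $z\in\mathbb D_{k+1}(1/2)\subset\mathbb D_k(0.51)$ and perform a switching.
Let $V=\{a,\bar a,c,\bar c\}$ and $\tau_x=\sum_{v\in V}|T_{xv}|$. For
$G,G'\in\cG$, two applications of \eqref{eq:res} give
\begin{equation}\label{eq:newedge}
 |T'_{a\bar c}-T_{a\bar c}|\lesssim\tau_a\tau_{\bar c}.
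\end{equation}
Given $G$, the entry $T_{a\bar c}$ has mean zero, and its modulus has mean
$\lesssim\Psi$. The product $\tau_a\tau_{\bar c}$ has mean $\lesssim\Lambda^2$.
For this, use \eqref{eq:ward} for entries joining the two edges, and
independence of $a$ and $c$ for the other products.

By \eqref{eq:res} and \eqref{eq:ward}, a switching changes $\avg_a|T_{a\bar a}|$
by $\lesssim\Psi^2$. Lemma~\ref{lem:tail} with $f=|T_{a\bar a}|$ gives
\[
 \avg_a|T_{a\bar a}|\leq N^{C\delta}(\Psi+\Lambda^2).
\]
Next let $O=\avg_aT_{a\bar a}$. By \eqref{eq:Xi}, \eqref{eq:res} and Cauchy's
estimate,
\[
 |O(G')-O(G)|\lesssim\Psi^2\avg_{z'}\sum_{v,v'\in V}|T_{vv'}(z')|\lesssim\Psi^2,
\]
where $z'$ runs over the circle of radius $\eta_k/50$ about $z$. Therefore
$\E_G[|T'_{a\bar c}|\,|O(G')-O(G)|]\lesssim\Psi^2\Lambda^2$. By \eqref{eq:leave}
and \eqref{eq:newedge}, $|\E_GT'_{a\bar c}|\leq N^{C\delta}\Lambda^2$ on $\cG_1$.
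Apply Lemma~\ref{lem:tail} to the real and imaginary parts of $T_{a\bar a}$, and
use \eqref{eq:Xi}. This gives
\begin{equation}\label{eq:Xibound}
 |\Xi|/N\leq N^{C\delta}\Lambda^2/\omega.
\end{equation}
For small $\delta$ we have $\Lambda^2/\omega\leq\Psi$. Lemma~\ref{lem:diag} now
gives $\nu\leq N^{C\delta}\Psi$, with $C$ independent of $C_1$. We take
$C_1>C$.

\emph{Recovering all entries.}
Lemma~\ref{lem:entries}, for the modulus at $z$, gives
$T_{xy}=\pi_{xy}(u)+O(N^{C\delta}\Psi)$. This is the asserted entry bound. The
series $\pi_{xy}$ has real coefficients and bounded derivative on
$|\zeta|\leq1$, so $|\im\pi_{xy}(u)|\leq C|\im u|\leq C\omega$. Since
$N^{C\delta}\Psi\leq\omega$, equation \eqref{eq:TG} gives $|T_{xy}|\leq C$ and
$|\im\sG_{xx}|\leq C\omega$. This completes the induction.

Finally, repeat the proof of \eqref{eq:Xibound} on $\mathbb D_k(0.4)$ with
$\Lambda=CN^{C_1\delta}\Psi$. This gives the bound on $\Xi$. There are
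$O(\log N)$ steps, and each replaces $p$ by at most $N^C(p+e^{-\fm})$.
\end{proof}

\section{Local perturbations of trace statistics}\label{sec:pert}
\subsection{The contour and linear statistics}
Until Section~\ref{sec:short}, fix $\gamma_0>0$ and consider a scale $R$ with
\[
 N^{\gamma_0}\leq R\leq N^{2/3+o(1)}.
\]
Fix $\epsilon>0$, small in terms of $\gamma_0$ and $B$. Put
$\Omega=\Omega_\epsilon$ and $\E_\Omega=\E[\,\cdot\mid\Omega]$. We write
$Y\prec Y'$ if $\Prob(\Omega,\ |Y|>N^\delta Y')\leq N^{-D}$ for all fixed
$\delta,D>0$, uniformly in the other parameters. In particular
$R^{3/2}/N\prec1$. Since $\Omega\subset\Omega_\delta$ for $\delta\leq\epsilon$,
the preceding results give bounds of this kind. All random variables below are
polynomially bounded, so such bounds pass to expectations.

Let $\Theta$ be the set of angles with $|\sin\theta|\geq(\log N)^{-5}$ that lie
at distance at least $N^\epsilon/R$ from $\pm\pi/2$ and from the four endpoints
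of $\mathcal I_d$. Let $\cU_0=\{e^{-1/R+i\theta}:\theta\in\Theta\}$, and let
$\cU_i$ be its closed $i/(5R)$-neighbourhood for $i=1,2$. Let $\mu$ be $R$ times
area measure. Unless stated otherwise, integrals and $\|\cdot\|_2$ refer to $\mu$
on $\cU_1$, and $\|\cdot\|_\infty$ is the supremum on $\cU_2$.

On $\cU_2$ we have $1/\eta\prec R$ and $N\eta\omega\geq N^{\epsilon/3}$.
Theorem~\ref{thm:local} and the formula for $j$ give
\begin{gather}
 \|\sA\|_\infty\prec R,\qquad
 \|T_{xy}\|_\infty\prec q^{-0.45\len(x,y)}+R^{-1/4},\label{eq:apriori}\\
 \|j\|_2\prec1,\qquad\|j\|_\infty\leq C\sqrt R\,N^{-\epsilon/2},\qquad
 \int_{\cU_2}\frac{\mathrm d\mu(w')}{|z-z(w')|+1/R}\prec1.\label{eq:j}
\end{gather}

A \emph{linear statistic} of norm $\|h\|_2$ is a variable
$R^{-1/2}\int h\sA\dd\mu$. Its real and imaginary parts are again linear
statistics. A \emph{system} is a vector $X=(X_s)$ of $M\leq CR$ real linear
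statistics whose test functions satisfy $\|\sum_sv_sh_s\|_2\leq C|v|$. For a
system define
\[
 \sV(f)=\Bigl(R^{-1/2}\int h_s\,w\partial_wf\dd\mu\Bigr)_s,\qquad
 \text{so that}\quad X=\sV(L),\quad|\sV(f)|\leq C\sqrt R\,\|f\|_\infty.
\]

\subsection{A bound for every product of entries}
\begin{proposition}[Local perturbations]\label{prop:pert}
Let $X$ be a system and $\bC$ a deterministic matrix with $\|\bC\|_{\op}\leq1$.
Simultaneously for all $k\geq0$ and all products $f$ of a bounded number of
entries of $T$,
\[
 |\sV(\zeta^kf)|\prec(1+k)^{10}M^{1/4},\qquad
 |\langle\bC X,\sV(\zeta^kf)\rangle|\prec(1+k)^{10}(\sqrt M+|X|).
\]
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:entries} three times, with $\delta$ arbitrarily small.

\emph{The supremum norm.}
Apply Lemma~\ref{lem:geometry}(a) with $r=\lfloor\frac15\log_qN\rfloor$. All but a
fraction $C\fm N^{-1/5}$ of the half-edges have
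$\len(a,a),\len(a,\bar a)\geq2r$. Also $O(q^k)$ half-edges $y$ have
$\len(x,y)\leq k$. Since $R^{-1/4}\geq N^{-0.17}$, \eqref{eq:apriori} gives
\begin{equation}\label{eq:supavg}
 \avg_y\|T_{xy}\|_\infty^2\prec R^{-1/2},\qquad
 \avg_a(\|T_{aa}\|_\infty+\|T_{a\bar a}\|_\infty)\prec R^{-1/4}.
\end{equation}
Lemma~\ref{lem:entries} yields $\|T_{xy}-\pi_{xy}\|_\infty\prec R^{-1/4}$.

\emph{The first bound.}
Let $\mathsf p(f)=M^{-1/4}|\sV(f)|$, and define the admissible seminorm
\begin{equation}\label{eq:norm}
 \|f\|=R^{1/4}\|f\|_\infty+\sup_{k\geq0}(1+k)^{-10}\,\mathsf p(\zeta^kf).
\end{equation}
Then $R^{1/4}\|f\|_\infty\leq\|f\|\leq C\sqrt R\|f\|_\infty$. Hence
$\|f_1f_2\|\leq C\|f_1\|\|f_2\|$, and the preceding step gives
$\|T_{xy}f\|\prec\|f\|$. It remains to check (iii) of Lemma~\ref{lem:entries}.

The resolvent identity and Cauchy--Schwarz give
\[
 \Bigl|\sum_y\sG_{xy}(z)\overline{\sG_{xy}(z')}\Bigr|
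 \prec\frac1{|z-\bar z'|+1/R}.
\]
By Schur's test, \eqref{eq:j} and \eqref{eq:TG}, we obtain
$\sum_y|\int_{\cU_2}hT_{xy}\dd\mu|^2\prec\int_{\cU_2}|h|^2\dd\mu$ for all $h$.
Cauchy's formula writes each coordinate of $\sV(\zeta^kT_{xy})$ as $\sqrt R$
times such an integral, with $h$ of bounded norm. Therefore
$\avg_y|\sV(\zeta^kT_{xy})|^2\prec MR/N\prec\sqrt M$ for every $k$. Thus
$\avg_y\|T_{xy}\|\prec1$.

For a switching, \eqref{eq:newedge} and \eqref{eq:supavg} give
$\E_G\|T'_{a\bar c}-T_{a\bar c}\|_\infty\prec R^{-1/2}$. So
$\E_G\|T'_{a\bar c}\|\prec1$. Similarly, \eqref{eq:res} and \eqref{eq:supavg}
show that a switching changes $\avg_a\|T_{a\bar a}\|$ by $\prec1$.
Lemma~\ref{lem:tail} gives $\avg_a\|T_{a\bar a}\|\prec1$. Since
$\|\Xi/u\|/N\prec R^{3/2}/N\prec1$, Lemma~\ref{lem:diag} gives
$\avg_a\|T_{aa}\|\prec1$.

Lemma~\ref{lem:entries} now writes each entry as $\pi+\varrho$ with
$\|\varrho\|\prec1$. A product of entries is therefore a product of series $\pi$
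plus a term of norm $\prec1$. Since $|\sV(\zeta^k)|\leq CkR^{-1/2}\|j\|_2$, the
first bound follows.

\emph{The second bound.}
Let $G,G'$ be lifts satisfying the bounds just proved, and differing in
$O(N^\delta)$ edges. By \eqref{eq:res}, $w\partial_w(L'-L)$ is a sum of
$N^{C\delta}$ terms $(\pi_1+\varrho_1)\,w\partial_w(\pi_2+\varrho_2)$, with
$\pi_i,\varrho_i$ as above. On $\cU_1$, such a term differs from
$w\partial_w(\pi_1\varrho_2)$ by $\prec|j|+\sqrt R$. Hence
$|X(G')-X(G)|\leq N^{C\delta}M^{1/4}$. The vector
$\mathbf v_G=\bC X/(\sqrt M+|X|)$ therefore changes by at most
$N^{C\delta}M^{-1/4}$.

Define $\|\cdot\|_G$ by \eqref{eq:norm}, with $|\langle\mathbf v_G,\sV(f)\rangle|$
added to $\mathsf p(f)$. Then
\[
 \|f\|\leq\|f\|_G,\qquad
 \bigl|\|f\|_{G'}-\|f\|_G\bigr|\leq N^{C\delta}\|f\|.
\]
This gives (ii) of Lemma~\ref{lem:entries}. The previous step can now be repeated
for $\|\cdot\|_G$. The Schur bound holds for all $h$, so it gives
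$\avg_y|\langle\mathbf v_G,\sV(\zeta^kT_{xy})\rangle|^2\prec R/N$. In
Lemma~\ref{lem:tail}, the change of norm adds only
$N^{C\delta}\E_G\|T'_{a\bar c}\|$ and $N^{C\delta}\avg_a\|T_{a\bar a}\|$, which
have already been bounded.
\end{proof}

\section{Rotation invariance and the loop equation}\label{sec:rot}
Fix a system $X$, a point $w_0\in\cU_1$, and a polynomial $F$ of bounded degree
with polynomially bounded coefficients. Let $\sN\geq1$ be a random variable that
\emph{dominates} $F$, in the sense that
\begin{equation}\label{eq:dominate}
 \bigl|D^lF(X)[\sV(\zeta^{k_1}f_1),\ldots,\sV(\zeta^{k_l}f_l)]\bigr|
 \prec\sN\prod_i(1+k_i)^{10}
\end{equation}
simultaneously for all $l\geq0$, all $k_i$, and all products $f_i$ of boundedly
many entries of $T$. Fix also a bounded function $\phi$ of the numbers of cycles
of length at most $L_0$, and put $\E_\phi[\,\cdot\,]=\E_\Omega[\phi\,\cdot\,]$.

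\subsection{Observables and cavities}
Let $S$ be a symmetric matrix of analytic functions on $\cU_2$. It has bounded
size, and each index has a type. A \emph{monomial of order $r$} in $(X,S)$ is
\[
 \Phi=(\zeta^{k_0}f_0)(w_0)\;
 D^lF(X)[\sV(\zeta^{k_1}f_1),\ldots,\sV(\zeta^{k_l}f_l)],
\]
where the $f_i$ are products of entries of $S$, with $r$ entries in total. Its
\emph{weight} is $\prod_i(1+k_i)^{10}$. An \emph{observable} of order $r$ is a
linear combination of boundedly many such monomials, with bounded coefficients.
Its weight is the largest of their weights. The sign $\approx$ means equality up
to $O(N^{-1+C\epsilon}\E_\Omega\sN)$ times the weight.

The types form one \emph{class} if $\fp=1$. If $\fp=2$, they form two, according
to the side of their origin. Orthogonal matrices that mix indices within each
class act by $S\mapsto OSO\tp$, with $X$ fixed. A function of $(X,S)$ is
\emph{null} if its Haar average over this group vanishes identically. It suffices
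that the average over a closed subgroup vanishes. The homogeneous parts in $S$ of
a null function are null.

We evaluate observables in two ways. Choose boundedly many independent uniform
half-edges $x_i$ of prescribed types. The \emph{free sample} is
$(X,(T_{x_ix_{i'}}))$. To form a \emph{cavity}, cut the edge of each $x_i$. For
some specified indices, also cut the last edge crossed by each path of a fixed
length $\ell$ from $x_i$. This cuts $q^\ell$ edges and detaches a tree. The
half-edges of cut edges outside the detached trees are the \emph{leads}.

Call the cavity \emph{regular} if these trees and edges are embedded disjointly,
and the remaining graph has no path of length at most $11\epsilon\log_qN$ from a
lead to a lead. When Lemma~\ref{lem:geometry}(a) holds,
\begin{equation}\label{eq:irregular}
 \Prob(\text{not regular}\mid G)\leq N^{-1+C\epsilon}.
\end{equation}

Let $V$ be the set of half-edges of cut edges, and write
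$\Sigma=\Sigma^\circ+\Sigma_V$, where $\Sigma_V$ contains those edges. Define
$T^\circ$ as the inverse of $\Pi(Q^{-1}-u\Sigma^\circ)\Pi$ on the new sector.
Define $L^\circ$ likewise, and put $X^\circ=\sV(L^\circ)$. Let $S$ be the block
of $T^\circ$ on the leads. A cavity observable is evaluated at $(X^\circ,S)$. We
set it to zero unless the cavity is regular, $S$ exists with entries bounded by
one, and $|X^\circ|\leq N^3$.

\begin{lemma}[Cavity expansions]\label{lem:cavity}
The following hold for a regular cavity; (b) and (c) hold on the event where
\eqref{eq:apriori} and \eqref{eq:dominate} are satisfied.
\begin{enumerate}
\item[(a)] Under $\E_\phi$, leads of the same type are exchangeable.
\item[(b)] Every cavity observable is $\prec\sN$ times its weight.
\item[(c)] Let $T^0$ be the path matrix of the detached trees, restricted to
$V$. In the identities
\begin{equation}\label{eq:glue}
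 T_V=T^\circ_V(I-u\Sigma_VT^\circ_V)^{-1},\qquad
 X=X^\circ-\sV\bigl(\log\det(I-u\Sigma_VT^\circ_V)\bigr),
\end{equation}
one may replace $T_V^\circ$ by $T^0\oplus S$, expand in $S$, and truncate at a
sufficiently high fixed order. This changes an observable in $(X,T_V)$ by
$\prec\sN/N$ times its weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the cut graph and the roots of the detached trees. Each type-preserving
labelling of the leads determines one lift and one choice of the $x_i$, and these
are equally likely. Regularity depends only on the cut graph. By regularity, no
cut edge lies in a cycle of length at most $L_0$, or in a subgraph of minimum
degree two that violates $\Omega$. Thus $\phi$ and $\Omega$ do not depend on the
labelling. This proves (a).

Every path in $G$ between leads begins with such a path in the remaining graph.
By \eqref{eq:apriori}, the entries of $T$ between leads are therefore
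$O(N^{-\epsilon})$. Applying \eqref{eq:ball} to the detached trees gives
$T_V=(T^0\oplus0)+O(N^{-\epsilon})$. Moreover
$(T^0\oplus0)\Sigma_V(T^0\oplus0)=0$. Hence $T_V^\circ=T_V(I+u\Sigma_VT_V)^{-1}$
and $L-L^\circ$ are convergent power series in the small matrix
$T_V-(T^0\oplus0)$, with coefficients polynomial in $u$. Terms of high order are
smaller than any prescribed power of $N$. The others are covered by
\eqref{eq:dominate}, which proves (b).

The identities \eqref{eq:glue} are the resolvent and determinant identities. We
also have
\[
 (Q^{-1}-u\Sigma^\circ)T^\circ=\Pi+u(I-\Pi)\Sigma_VT^\circ,
\]
and the entries of $I-\Pi$ are $0$ or $1/N$. Solve this equation on each
detached tree. It shows that $T_V^\circ-(T^0\oplus S)$ is $1/N$ times an affine
function of $T_V^\circ$, with coefficients polynomial in $u$. The terms containing
this factor are bounded as in (b). This proves (c).
\end{proof}

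By \eqref{eq:dominate}, \eqref{eq:irregular} and (b), restricting an observable
to the regular event of a further cavity changes its expectation by $\approx0$.

\subsection{Null observables}
\begin{proposition}[Approximate rotation invariance]\label{prop:rot}
Every null observable satisfies $\E_\phi\Phi\approx0$, both on a free sample and
on a cavity.
\end{proposition}
\begin{proof}
For large order $r$ this holds because the entries are $O(N^{-\epsilon})$ on
regular events. We argue by downward induction. Assume the result for all orders
above $r$, and let $\Phi$ be null of order $r$.

\emph{From a cavity to a free sample.}
Let the cavity have leads $y_i$. Cut in addition the edges of independent uniform
half-edges $c_i$ of the same types. Write $\Phi_y$ and $\Phi_c$ for $\Phi$
evaluated on the leads $(y_i)$ and $(c_i)$ of this larger cavity.

Restoring the added edges by \eqref{eq:glue} expresses the original cavity in
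terms of the larger one. This operation commutes with rotations of the $y_i$.
The original observable is therefore $\Phi_y$ plus null observables of higher
order. Restoring all edges expresses the free sample $(X,(T_{c_ic_{i'}}))$ in
terms of the larger cavity. This commutes with applying the same rotation to
$(c_i)$ and $(\bar c_i)$. The value of $\Phi$ on the free sample is therefore
$\Phi_c$ plus null observables of higher order. By exchangeability,
$\E_\phi\Phi_y=\E_\phi\Phi_c$. Thus the expectations of $\Phi$ on a cavity and on
the free sample of the same types agree up to $\approx$.

\emph{Spreading a free sample.}
Take a free sample $(x_i)$ and a fixed even $\ell$. Put $K=q^\ell$, and detach
the tree behind each $x_i$. Denote the $K$ leads beyond it by $y_{i\alpha}$; they
belong to the class of $x_i$. All these trees are isomorphic. Hence rotating the
index $i$ in the leads $y_{i\alpha}$ and $\bar x_i$ rotates the matrix
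$(T_{x_ix_{i'}})$ computed from Lemma~\ref{lem:cavity}(c), and leaves $X$
unchanged. The leading term of $T_{x_ix_{i'}}$ is
\[
 \zeta^{2\ell}K^{-1}\sum_{\alpha,\alpha'}S_{y_{i\alpha}y_{i'\alpha'}}.
\]
Let $\Phi^{(\ell)}$ be the result of this substitution in $\Phi$. It is null, and
so are the terms of higher order. The induction hypothesis and the first step
give
\begin{equation}\label{eq:spread}
 \E_\phi\Phi\approx\E_\phi\Phi^{(\ell)},
\end{equation}
with both sides evaluated on free samples.

\emph{Comparison with Gaussian vectors.}
Let $\Phi_1$ be any monomial of order $r$. Consider the pairings of its $2r$ index
positions in which paired positions carry the same index. For each such pairing,
give every pair its own new index, and average the type of that index uniformly
over the class of the old one. Let $\Phi_1^{\mathrm W}$ be the sum over these
pairings. Extend this definition linearly.

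By Wick's formula, $\E_\phi\Phi_1^{\mathrm W}$ is the expectation obtained by
replacing the unit vectors at the $x_i$ with independent centred Gaussian
vectors, each isotropic on its class and of mean squared length one. Their joint
law is rotation invariant. Thus, if
$\mathcal D(\Phi)=\E_\phi[\Phi-\Phi^{\mathrm W}]$, then
\begin{equation}\label{eq:nullD}
 \E_\phi\Phi=\mathcal D(\Phi)\quad\text{for null }\Phi.
\end{equation}
Conversely, $\Phi_1-\Phi_1^{\mathrm W}$ is null. Indeed, a monomial is a
multilinear form in $2r$ vectors, evaluated at coordinate vectors. By the first
fundamental theorem for the orthogonal group \cite{Weyl}, every invariant
multilinear form is a linear combination of products of scalar products, indexed
by pairings. Apply this to the Haar average, within each class. Both $\Phi_1$ and
$\Phi_1^{\mathrm W}$ average to the sum of the coefficients of the pairings
considered above.

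\emph{Contraction.}
Let $\mathcal D_r$ be the supremum of $|\mathcal D(\Phi_1)|$ divided by the weight,
over all monomials of order $r$. It is finite. Expand $\Phi_1^{(\ell)}$ as
$K^{-r}$ times a sum of monomials, and distinguish three cases.

If an index occurs exactly once, $\mathcal D$ vanishes. There is no pairing, and
the rows of $T$ sum to zero. If every index is repeated and one occurs at least
three times, there are only $O(K^{r-1})$ terms. The remaining terms are pairings.
By (I1), the distribution of types among $(y_{i\alpha})_\alpha$ converges
exponentially in $\ell$ to the uniform distribution on the class. For a pairing,
the uniform average of $\mathcal D$ over types is zero by definition.
Consequently, for some $\vartheta_B<1$,
\[
 |\mathcal D(\Phi_1^{(\ell)})|\leq
 C_r\vartheta_B^\ell(1+2r\ell)^{10r}\,\mathcal D_r\cdot\operatorname{weight}(\Phi_1).
\]
Apply \eqref{eq:spread} and \eqref{eq:nullD} to $\Phi=\Phi_1-\Phi_1^{\mathrm W}$,
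whose number of monomials does not depend on $\ell$. For large fixed $\ell$ we
obtain $\mathcal D_r\leq\mathcal D_r/2+O(N^{-1+C\epsilon}\E_\Omega\sN)$. By
\eqref{eq:nullD}, this proves the result at order $r$ for free samples. The first
step extends it to cavities.
\end{proof}

\subsection{The loop equation}
For $w,w'\in\cU_1$, with $z'=z(w')$, define
\[
 \cK_1(w,w')=-\frac{2j(w)\,\sy(w')}{dn}\,(\sy\sA)[z,z',z'],
\]
where the brackets denote the second divided difference in $z$. If $\fp=2$, add
the same expression with $-w'$ in place of $w'$. By Cauchy's formula, the divided
difference is the integral of $\sA$ against a deterministic measure of mass
\begin{equation}\label{eq:mass}
 \prec\frac R{|z-z'|+1/R},
\end{equation}
supported within distance $1/(20R)$ of $\{w,w'\}$. Below, $\sA'=\partial_w\sA$.

\begin{theorem}[Loop equation]\label{thm:loop}
There is a random function $\mathsf d$ on $\cU_1$, not depending on $F$, with
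$\|\mathsf d\|_2\prec\sqrt RN^{-\epsilon/2}$ and
$|\mathsf d|\prec RN^{-\epsilon}$, such that at $w=w_0$
\begin{multline}\label{eq:loop}
 \E_\phi\Bigl[\Bigl(\sA+\frac j{dn}(\sA^2+w\sA')+\mathsf d\Bigr)F(X)\Bigr]\\
 =\E_\phi\Bigl[\sum_s\frac{\partial_sF(X)}{\sqrt R}
 \int h_s(w')(\cK+\cK_1)(w,w')\dd\mu(w')\Bigr]
 +O\bigl(|j|N^{C\epsilon}\E_\Omega\sN\bigr).
\end{multline}
\end{theorem}
\begin{proof}
\emph{An infinitesimal rotation.}
Let $a,c$ be half-edges of the same class, and put
$\sR=e_ae_c\tp-e_ce_a\tp$. Let $\partial$ denote the derivative when $\Sigma$ is
varied in the direction $[\sR,\Sigma]$. Thus $\partial T=uT[\sR,\Sigma]T$ and
$\partial L=u\Tr[\sR,\Sigma]T$.

Cut the edges of $a$ and $c$. By \eqref{eq:glue}, $\Tr(\sR T\Sigma)F(X)$ is a
function of $(X^\circ,S)$. Conjugating $\Sigma_V$ by $e^{\theta\sR}$ has the same
effect on it as conjugating $S$ by $e^{-\theta\sR}$. Its derivative $\partial$ is
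therefore a derivative along a subgroup, and is null. Apply
Proposition~\ref{prop:rot} and sum over all $a,c$ in the same class:
\begin{equation}\label{eq:ward2}
 \sum_{a,c}\E_\phi\,\partial\{\Tr(\sR T\Sigma)F(X)\}
 =O(N^{1+C\epsilon}\E_\Omega\sN).
\end{equation}
Irregular pairs are included here by \eqref{eq:dominate} and
\eqref{eq:irregular}. Replacing $\sR$ by $\Pi\sR\Pi$ changes each summand by
$\prec\sN/N$. We make this replacement and take all traces on the new sector.
With $\sH=J\sG J\tp$, equation \eqref{eq:TG} gives
$u\Tr(\sR T\Sigma)=\Tr(\sR\sH\Sigma)$ for every symmetric involution $\Sigma$.

\emph{Summing over rotations.}
Let $\sg$ be the identity or, when $\fp=2$, the sign matrix. Direct summation
over all $a,c$ gives
\begin{align*}
 \tfrac12\sum\sg_a\sg_c\,\sR P_1\sR&=\sg P_1\tp\sg-\sg\Tr(\sg P_1),\\
 \tfrac12\sum\sg_a\sg_c\Tr(\sR P_1)\Tr(\sR P_2)&=\Tr\{P_1\sg(P_2\tp-P_2)\sg\}.
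\end{align*}
Adding the $\fp$ choices of $\sg$ selects the pairs in the same class.

Each $X_s$ equals $\Tr f_s(A)$ plus a constant, where
$f_s(\lambda)=R^{-1/2}\int h_s\,\sy\,(z-\lambda)^{-1}\dd\mu$. Put
$\nabla(\lambda)=\sum_s\partial_sF(X)f_s'(\lambda)$. Then
\[
 \partial(\sH\Sigma)=\sH[\sR,\Sigma](I+\sH\Sigma),\qquad
 \partial F=\Tr\{\sR[\Sigma,J\nabla(A)J\tp]\}.
\]
Using $J\tp J=dI$, $J\tp\Sigma J=A$, $\Tr\Sigma=0$ and $\Tr I=dn$, the choice
$\sg=I$ contributes $\mathcal LF-2\Tr\{(d^2-A^2)\sG\nabla(A)\}$, where
\[
 \mathcal L=\Tr(A\sG)\{dn+\Tr(A\sG)\}-d^2(\Tr\sG)^2-\Tr\{(d^2-A^2)\sG^2\}.
\]
For the sign matrix, put $\check\sG=\sg\sG\sg=(z+A)^{-1}$ and note that
$\Tr\sg\sG=\Tr\sg A\sG=0$. Its contribution is
\[
 \bigl(2\Tr A\check\sG+\Tr\{(d^2+A^2)\check\sG\sG\}\bigr)F
 +2\Tr\{(d^2-A^2)\sG\nabla(-A)\}.
\]
The coefficient of $F$ is $\prec N/|z|$, since $2z\check\sG\sG=\sG+\check\sG$.

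\emph{Simplification.}
Substitute $\Tr\sG=ng+\Xi$ and $\Tr A\sG=z\Tr\sG-n$ in $\mathcal L$. Since
$zg-1=dug$, the terms of order $n^2$ cancel. The rest of the first two terms is
$dn(u^{-1}-qu)\Xi+\sy^2\Xi^2$. The last term is
$-\sy^2\partial_z\Tr\sG-2z\Tr\sG+n$, and $-\sy^2\partial_z\Xi=w\sA'+z\Xi$. As
$|\sy^2\partial_zg|\leq C|j|$, we obtain
\[
 \mathcal L-\Bigl(\frac{dn}j\sA+\sA^2+w\sA'\Bigr)\prec N(1+|j|).
\]
Multiply \eqref{eq:ward2} by $j/(dn)$, and collect these remainders in
$\mathsf d$. Then $|\mathsf d|\prec|j|(|j|+1/|z|)$. The stated bounds follow from
the definition of $\Theta$.

It remains to evaluate $\frac{2j}{dn}\Tr\{(d^2-A^2)\sG f'(A)\}$ for
$f(\lambda)=\sy(w')/(z'-\lambda)$. Split the eigenvalue counting measure into
$n\rho_d$ and the remainder. The first part gives
\[
 \frac j\pi\int\frac{\sqrt{4q-\lambda^2}\,f'(\lambda)}{z-\lambda}\dd\lambda.
\]
For $f=2\mathrm T_k(\lambda/(2\sqrt q))$ this integral equals $2kj\zeta^k$. By
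\eqref{eq:cheb}, the first part is therefore
$j(w)j(w')\sum_k2k\zeta(w)^k\zeta(w')^k$. The remainder, multiplied by
$d^2-\lambda^2$, has Stieltjes transform $-\sy\sA$ plus an affine function. It
gives the divided difference in $\cK_1$. Finally, $-f'(-\lambda)$ is the derivative
of the function $f$ for $-w'$. The sign matrix thus adds the terms at $-w'$, which
completes $\cK$ and $\cK_1$.
\end{proof}

\section{Quadratic statistics and the second-order term}\label{sec:quadratic}
\subsection{A moment identity}
Write $\Cov_0$ for the covariance of linear statistics when $\sA$ is replaced by
$\sA^{\mathrm G}$. It is a bounded form:
\begin{equation}\label{eq:bounded}
 \E\Bigl|R^{-1/2}\int h\sA^{\mathrm G}\dd\mu\Bigr|^2\leq C\|h\|_2^2.
\end{equation}
Indeed, the variable is $\sum_s\beta_s\cA^{\mathrm G}(s)$, and Bessel's inequality
on circles gives $\sum_s|\beta_s|^2e^{s/R}\leq C\|h\|_2^2/R$. By (I2), its variance
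is at most $C\sum_ss|\beta_s|^2+C(\sum_s|\beta_s|)^2$.

For a system $X$, let $\bK(s,s')=\Cov_0(X_s,X_{s'})$, and let $\bK_1$ be defined
in the same way from the kernel $\cK_1$. Put
\[
 \mathbf r_s=\frac1{dn\sqrt R}\int h_s\,j\,(\sA^2+w\sA')\dd\mu.
\]
By \eqref{eq:apriori}, \eqref{eq:j}, \eqref{eq:mass} and Schur's test,
\begin{equation}\label{eq:sizes}
 \|\bK\|_{\op}\leq C,\qquad
 \|\bK_1\|_{\op}\prec\frac{R\|j\|_\infty}N\prec N^{-\epsilon/2},\qquad
 \|\bK_1\|_F+|\mathbf r|\prec\frac{R^{3/2}}N\prec1.
\end{equation}

Let $\bC$ be real symmetric with $\|\bC\|_{\op}\leq1$. Let $Z$ be
$M^{-1/2}\langle X,\bC X\rangle$ minus a polynomially bounded constant, and put
$\mathsf w=1+|Z|+|X|^2/M$. For fixed $k\geq1$, apply Theorem~\ref{thm:loop} at
each $w$ to
\[
 F=M^{-1/2}\langle\bC h(w),X\rangle Z^{k-1},\qquad h=(h_s).
\]
By Proposition~\ref{prop:pert}, we may take
$\sN=(1+M^{-1/2}|\langle\bC h(w),X\rangle|+M^{-1/4}|h(w)|)\mathsf w^{k-1}$. Then
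$\int|j|\sN\dd\mu\prec M^{1/4}\mathsf w^k$. Integrate \eqref{eq:loop} against
$R^{-1/2}\mu$. Its error term becomes $R^{-1/4}N^{C\epsilon}\E_\Omega\mathsf w^k$.
Bounding the terms containing $\mathsf d$ or $\langle\bC X,\bK_1\bC X\rangle$ as
well, we obtain
\begin{multline}\label{eq:master}
 \E_\phi\Bigl[\frac{\langle X+\mathbf r,\bC X\rangle-\Tr\bC(\bK+\bK_1)}{\sqrt M}
 \,Z^{k-1}\Bigr]\\
 =\frac{2(k-1)}M\E_\phi[\langle\bC X,\bK\bC X\rangle Z^{k-2}]
 +O(N^{-\epsilon/3}\E_\Omega\mathsf w^k).
\end{multline}

\begin{lemma}[Preliminary bounds]\label{lem:rough}
For every system and every such $\bC$,
$\langle X,\bC X\rangle-\Tr\bC\bK\prec\sqrt M$. In particular, every linear
statistic is $\prec$ its norm. If $X_1,\ldots,X_m$ are boundedly many linear
statistics of bounded norm, then $\xi(w)=\sA(w)/R$ satisfies, for $w\in\cU_1$,
\begin{equation}\label{eq:ibp}
 \E_\Omega\Bigl[\xi(w)\prod_iX_i\Bigr]
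 -\sum_i\Cov_0(\xi(w),X_i)\,\E_\Omega\prod_{i'\ne i}X_{i'}\prec N^{-\epsilon/2}.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:master}, take $\phi=1$, $k$ even and
$Z=M^{-1/2}(\langle X,\bC X\rangle-\Tr\bC\bK)$. Let
$\mathsf S=\sup_{\bC}\E_\Omega\mathsf w^k$. The choice $\bC=I$ controls $|X|^2/M$,
so $\mathsf S\leq C+C\sup_{\bC}\E_\Omega Z^k$. By \eqref{eq:sizes} and H\"older's
inequality,
\[
 \mathsf S\leq N^\delta\mathsf S^{1-1/(2k)}+CN^{-\epsilon/3}\mathsf S
\]
for every $\delta>0$. Hence $\mathsf S\prec1$ for every even $k$. This proves the
first assertion, and $M=1$ gives the second. For \eqref{eq:ibp}, divide
\eqref{eq:loop} by $R$. The terms containing $1/n$ are then
$\prec|j|R/N\prec N^{-\epsilon/2}$, and the other errors are smaller.
\end{proof}

\subsection{Fourier coefficients on a block of times}
Fix $\vartheta>0$, and let $I\subset[\vartheta R,R]$ be an interval of $M\geq1$
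integers. From now on
\[
 X_s=\frac1{\sqrt s}\int_\Theta w^{-s}\sA(w)\frac{\mathrm d\theta}{2\pi},\qquad
 \tilde X_s=\frac1{dn\sqrt s}\int_\Theta w^{-s}j\,w\sA'(w)\frac{\mathrm d\theta}{2\pi}
 \qquad(s\in I),
\]
where $w=e^{-1/R+i\theta}$. By the mean value property and Parseval's identity,
$X$ is a system. By Cauchy's formula and \eqref{eq:j}, so is
$(X,N^{\epsilon/3}\tilde X)$. Put $\bK'(s,s')=\Cov_0(\tilde X_s,X_{s'})$, so that
$\|\bK'\|_{\op}\leq CN^{-\epsilon/3}$, and set
\[
 Z_{\bC}=M^{-1/2}\{\langle X,\bC X\rangle-\Tr\bC(\bK-\bK')\}.
\]

\begin{proposition}[Gaussian moment recursion]\label{prop:moments}
For each fixed $k\geq1$, uniformly in $I$ and real symmetric $\bC$ with
$\|\bC\|_{\op}\leq1$, we have $\E_\Omega|Z_{\bC}|^k\leq C_k$ and
\[
 \E_\phi Z_{\bC}^k=(k-1)\,\frac{2\Tr(\bC\bK)^2}M\,\E_\phi Z_{\bC}^{k-2}
 +O(M^{-1/2}+N^{-\epsilon/5}).
\]
\end{proposition}
\begin{proof}
We estimate the three corrections on the left of \eqref{eq:master}.

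\emph{The linear term.}
The kernel $\sum_{s,s'}\bC_{ss'}(ss')^{-1/2}w^{-s}w'^{-s'}$ is $O(M/R)$. Smooth the
measure in \eqref{eq:mass} over discs of radius $1/(20R)$, and integrate over both
angles. This writes $M^{-1/2}\Tr\bC\bK_1$ as $\int h\sA\dd\mu$ with a
deterministic $h$ satisfying $|h|\prec\sqrt M\|j\|_\infty/N$. By
Lemma~\ref{lem:rough}, it is $\prec\sqrt{MR}\,\|j\|_\infty/N\prec N^{-\epsilon/2}$.

\emph{The quadratic term.}
Lemma~\ref{lem:rough}, for the joint system, gives
$M^{-1/2}\{\langle\tilde X,\bC X\rangle-\Tr\bC\bK'\}\prec N^{-\epsilon/3}$. Since
$|\tilde X|\prec1$ and $|X|\prec\sqrt M$, it follows that $Z_{\bC}\prec1$.

\emph{The cubic term.}
We have
\[
 \Upsilon:=\frac{\langle\mathbf r-\tilde X,\bC X\rangle}{\sqrt M}
 =\frac{R^{3/2}}{dn}\int_\Theta j\,\xi^2\chi\frac{\mathrm d\theta}{2\pi},\qquad
 \chi(w)=\sum_{s\in I}\sqrt{\frac R{sM}}\,w^{-s}(\bC X)_s.
\]
For $w\in\cU_0$, both $\xi(w)$ and $\chi(w)$ are linear statistics of bounded
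norm. Expand $\E_\Omega\Upsilon^2$ as a double integral, and apply \eqref{eq:ibp}
to the two factors $\xi(w)$ in turn. This gives
\begin{multline*}
 \E_\Omega[\xi(w)^2\chi(w)\,\xi(w')^2\chi(w')]\\
 \prec N^{-\epsilon/2}+|\Cov_0(\xi(w),\xi(w))|
 +|\Cov_0(\xi(w),\xi(w'))|+|\Cov_0(\xi(w),\chi(w'))|.
\end{multline*}
The first covariance is $O(R^{-2}|j|^2|1-\zeta^4|^{-2})=O(N^{-2\epsilon})$. By
\eqref{eq:bounded} and duality, the other two have $L^2(\mathrm d\theta)$ norm
$O(R^{-1/2})$ for each $w'$. Hence $\E_\Omega\Upsilon^2\prec N^{-\epsilon/2}$.

\emph{Conclusion.}
Insert these estimates into \eqref{eq:master}, with $Z=Z_{\bC}$. We find
\[
 \E_\phi Z_{\bC}^k=2(k-1)\,\E_\phi\Bigl[\Bigl(\frac{\Tr(\bC\bK)^2}M
 +\frac{Z_{\bC\bK\bC}}{\sqrt M}\Bigr)Z_{\bC}^{k-2}\Bigr]+O(N^{-\epsilon/5}).
\]
For even $k$, the supremum $\mathsf S$ of $\E_\Omega Z_{\bC}^k$ over $\bC$
therefore satisfies $\mathsf S\leq C+C\mathsf S^{1-1/k}$. So it is bounded, and
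the recursion follows.
\end{proof}

\subsection{Covariance and drift}
\begin{lemma}[The two deterministic matrices]\label{lem:drift}
The matrix $\bK$ differs from $(\fe(s)\Gamma_d(s-s'))_{s,s'\in I}$ by at most
$N^{-\epsilon}\sqrt M$ in Frobenius norm. For every subinterval $I'\subset I$,
\[
 \sum_{s\in I'}(\bK-\bK')(s,s)
 =\sum_{s\in I'}\Bigl(c_d-\frac s{m_0N}\Bigr)+O(1+N^{-\epsilon}\sqrt M).
\]
\end{lemma}
\begin{proof}
All random variables in this proof refer to $\sA^{\mathrm G}$. On the circle
$|w|=e^{-1/R}$, its standard deviation is at most $C|j|/(1-|\zeta|)\leq CR$. It is
$O(1)$ near $w=\pm1$. The omitted part
\[
 \cA^{\mathrm G}(s)-\sqrt sX_s=\beta_s
 :=\int_{\Theta^c}w^{-s}\sA^{\mathrm G}\frac{\mathrm d\theta}{2\pi}
\]
thus has standard deviation $O(N^\epsilon)$. Since $\|\bK\|_{\op}\leq C$, restoring
it changes $\bK$ by $O(N^{2\epsilon}\sqrt{M/R})$ in Frobenius norm. Also
\[
 \sum_{s\in I'}\Cov_0\Bigl(\frac{\beta_s}{\sqrt s},X_s\Bigr)
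 =\int_{\Theta^c}\Cov_0\Bigl(\sA^{\mathrm G}(w),
 \sum_{s\in I'}\frac{w^{-s}X_s}{\sqrt s}\Bigr)\frac{\mathrm d\theta}{2\pi}
 =O(N^\epsilon\sqrt{M/R}).
\]
With \eqref{eq:energy}, these bounds give the assertions about $\bK$, because the
partial sums of $\fe(s)-1$ are bounded.

For $\bK'$, we have
\[
 dn\,s\,\bK'(s,s)=\Cov_0\Bigl(\int_\Theta w^{-s}j\,w\partial_w\sA^{\mathrm G}
 \frac{\mathrm d\theta}{2\pi},\ \cA^{\mathrm G}(s)-\beta_s\Bigr).
\]
By \eqref{eq:bounded}, the integral has standard deviation $\prec R^{3/2}$. So the
term $\beta_s$ contributes $\prec N^\epsilon R^{3/2}$. Next, \eqref{eq:energy}
gives
\[
 \Cov_0(w\partial_w\sA^{\mathrm G},\cA^{\mathrm G}(s))
 =\sum_{s'\geq1}s'\{\sqrt{ss'}\,\fe(s)\Gamma_d(s-s')+O(1)\}w^{s'}.
\]
This is $O(R^2\log R)$ on the circle. Near $w=\pm1$ it is $O(\sqrt R)$, by
Cauchy--Schwarz. Extending the integral to the whole circle therefore also costs
$\prec N^\epsilon R^{3/2}$.

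The Taylor coefficients $j_m$ of $j$ vanish for odd $m$. For even $m$ they are
differences of Legendre polynomials at $\cos2\alpha_d\in(-1,1)$, so
$j_m=O((1+m)^{-1/2})$. The full integral is thus
\[
 \sum_{0\leq m<s}j_m(s-m)\{\sqrt{s(s-m)}\,\fe(s)\Gamma_d(m)+O(1)\}
 =\fe(s)s^2\sum_{m\geq0}j_m\Gamma_d(m)+O(s^{3/2}).
\]
By Abel's theorem and dominated convergence,
\begin{equation}\label{eq:two}
 \sum_{m\geq0}j_m\Gamma_d(m)=\frac1\pi\int_{\mathcal I_d}j(e^{i\theta})\dd\theta
 =\frac2\pi\int_{\alpha_d}^{\pi-\alpha_d}
 \frac{\sin\theta\dd\theta}{\sqrt{r_d^2-\cos^2\theta}}=2.
\end{equation}
Since $dn=2m_0(N-1)$, we conclude that
$\bK'(s,s)=\fe(s)s/(m_0N)+O(N^{2\epsilon}\sqrt R/N)$. Summing over $I'$ completes
the proof.
\end{proof}

\section{Functional limits and temporal averaging}\label{sec:functional}
The process in \eqref{eq:main} is the normalised partial-sum process of
\[
 \Delta^\star_s=\frac{\cA_N^\star(s)^2}s-c_d+\frac s{m_0N}.
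\]

\subsection{Transfer to the centred traces}
\begin{lemma}[Transfer on a block]\label{lem:transfer}
Put $\Delta_s=X_s^2-(\bK-\bK')(s,s)$ for $s\in I$. On $\Omega$, outside an event
of probability $N^{-D}$ for any fixed $D$, both centrings and all subintervals
$I'\subset I$ satisfy
\[
 \Bigl|\sum_{s\in I'}(\Delta^\star_s-\Delta_s)\Bigr|
 \leq C+N^{-\epsilon/3}\sqrt M.
\]
Moreover $\max_{s\leq R}|\cA_N^\star(s)|\prec R$.
\end{lemma}
\begin{proof}
\emph{The omitted arcs.}
We claim that $\int_{\Theta^c}|\sA|\dd\theta\prec N^{C\epsilon}$ on the circle
$|w|=e^{-1/R}$. On the arcs at $\pm\pi/2$, Theorem~\ref{thm:local} gives
$\sA\prec R$. It also applies on the arcs at the band edges if
$R\leq N^{2/3-\epsilon}$. Otherwise, let $z_1$ lie vertically beyond $z$ at
distance $\eta_1=\max(\eta,N^{-2/3+\epsilon})$ from the real axis. The spectral
theorem gives
\[
 |\Tr\sG(z)-\Tr\sG(z_1)|\leq\frac{\eta_1}\eta|\im\Tr\sG(z_1)|\prec N^{C\epsilon}R,
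\]
and the same bound holds for $ng$. So $\sA\prec N^{C\epsilon}R$ on all these arcs,
which have length $O(N^\epsilon/R)$.

On the arcs at $0$ and $\pi$, Lemma~\ref{lem:geometry}(b) shows that $\Xi$ is
analytic and polynomially bounded on a disc of radius $\frac12(\log N)^{-9}$ about
$z$. On its boundary, $\Xi\prec1/\eta$ whenever $\eta\geq N^{-1/2}$.
Subharmonicity of $\log|\Xi|$ gives $\Xi(z)\prec1$. This proves the claim.

\emph{The centrings.}
The deterministic term in \eqref{eq:gen} has $L^1(\mathrm d\theta)$ norm
$O(\log R)$. For every lift, $\int|\sA|\dd\theta\leq CN\log R$, because each
function $\sy/(z-\lambda)$ with $|\lambda|\leq d$ has $L^1$ norm $O(\log R)$. As
$\Prob(\Omega^c)\leq N^{-1+C\epsilon}$, the function $\E\sA-\E_\Omega\sA$ has $L^1$
norm at most $N^{C\epsilon}$. These bounds and \eqref{eq:apriori} give the last
assertion of the lemma. They also give
\[
 \frac{\cA_N^\star(s)}{\sqrt s}=X_s-\mathbf 1_{\{\star=0\}}\E_\Omega X_s
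 +\frac1{\sqrt s}\int w^{-s}\,\mathsf b(w)\frac{\mathrm d\theta}{2\pi},\qquad
 \int|\mathsf b|\dd\theta\prec N^{C\epsilon},
\]
for a random function $\mathsf b$ on the circle.

By \eqref{eq:ibp}, $\E_\Omega\xi\prec N^{-\epsilon/2}$ on $\cU_1$ and
$\E_\Omega\xi^2\prec N^{-\epsilon/2}$ on $\cU_0$. Hence
$\E_\Omega[\sA^2+w\sA']\prec R^2N^{-\epsilon/2}$ on $\cU_0$. Equation
\eqref{eq:loop} with $F=1$, and Bessel's inequality, now give
$|\E_\Omega X|\prec N^{-\epsilon/2}$.

\emph{Squaring.}
The cross term between $X$ and $\E_\Omega X$ is $\prec N^{-\epsilon/2}\sqrt M$. By
Lemma~\ref{lem:rough} and a union bound over a net,
$\sum_{s\in I'}s^{-1/2}w^{-s}X_s\prec\sqrt{M/R}$ uniformly in $w$ and $I'$. The
cross term between $X$ and $\mathsf b$ is therefore
$\prec N^{C\epsilon}\sqrt{M/R}$. The squares of the terms containing $\mathsf b$ sum
to $\prec N^{C\epsilon}M/R$. Lemma~\ref{lem:drift} completes the proof.
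\end{proof}

\subsection{Polynomial times}
It suffices to prove Theorem~\ref{thm:main} along subsequences on which
$\log R/\log N$ and $t/R$ converge. Let $\gamma_1$ be the first limit.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\gamma_1>0$]
Take $\gamma_0=\gamma_1/6$. Since $\Prob(\Omega)\to1$, we may condition on
$\Omega$.

Suppose first that the window $I$ lies in $[\vartheta R,R]$ for a fixed
$\vartheta>0$. Let $\bC$ be diagonal with entries $f((s-t)/M)$, where $f$ is a step
function. Lemma~\ref{lem:drift} and (I2) give
\[
 \frac{2\Tr(\bC\bK)^2}M\longrightarrow
 2\fp\sum_h\Gamma_d(h)^2\int_0^1f^2=\sigma_B^2\int_0^1f^2.
\]
By Proposition~\ref{prop:moments}, $\E_\phi Z_{\bC}^k$ differs by $o(1)$ from
$\E_\Omega\phi$ times the $k$th moment of $\sigma_B\int f\dd W$. This proves
finite-dimensional convergence of the partial sums of $\Delta_s/\sqrt M$, with
asymptotic independence from the short-cycle counts. The vector
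$(Y_{N,k})_{k\leq L_0}$ is a fixed function of these counts, up to an error tending
to zero in probability \cite[Proposition 3.1 and Lemma 5.1]{NS}.

Applied to subintervals, Proposition~\ref{prop:moments} gives
\begin{equation}\label{eq:fourth}
 \E_\Omega\Bigl|\sum_{s\in I'}\Delta_s\Bigr|^4\leq C|I'|^2.
\end{equation}
The interpolations are therefore tight, and the largest jump tends to zero in
probability. Lemma~\ref{lem:transfer} transfers all conclusions to both centrings.

Suppose now that $t/R\to0$, so that $M/R\to1$. For fixed $\vartheta$, the preceding
argument applies to the times in $[\vartheta R,R)$. Cover $[R^{1/5},\vartheta R]$ by
dyadic blocks, and use on each block its own scale $R'$. By \eqref{eq:fourth} and
dyadic chaining, the largest sum of $\Delta_s$ over a subinterval of the block has
expected modulus $O(\sqrt{R'})$. With Lemma~\ref{lem:transfer}, these blocks
contribute $O(\sqrt\vartheta)$ in probability to the uniform norm of the process.
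The last assertion of that lemma, at scale $R^{1/5}$, gives
$\sum_{s\leq R^{1/5}}|\Delta_s^\star|\prec R^{2/5}$, which is negligible. Let
$N\to\infty$ and then $\vartheta\to0$.
\end{proof}

\subsection{Subpolynomial times}\label{sec:short}
\begin{lemma}[Comparison of joint moments]\label{lem:poly}
For fixed $k$, all $s_1,\ldots,s_k\leq R$ and $N\geq C_kR^2$,
\[
 \Bigl|\E\prod_i\cA_N^*(s_i)-\E\prod_iP_{s_i}\Bigr|\leq C_kR^{4k+4}/N.
\]
The same holds, with constants depending also on $L_0$, if some factors are
replaced by $q^{-l/2}(W_{N,l}-w_l^*)$ and $Y_l$, respectively, with $l\leq L_0$.
\end{lemma}
\begin{proof}
Hold the indices fixed, and put $x=1/N$ and $r=k\max(R,L_0)$. Classify tuples of
closed walks by their projections and their pattern of coincidences. For
$N\geq r$, the expectation of a product of at most $k$ variables $W_{N,l}$ is then
a fixed finite sum of terms
\[
 \prod_{v\in V(B)}(N)_{n_v}\Big/\prod_{e\in E(B)}(N)_{n_e},\qquad
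 \sum_vn_v\leq\sum_en_e\leq r.
\]
Here $(N)_m$ is the falling factorial, and $n_v,n_e$ count the vertices and edges
used above $v,e$. The moment in question therefore equals
$f(x)/\prod_{i<r}(1-ix)^{m_0}$ for a polynomial $f$ of degree $O(r)$.

By \eqref{eq:cheb} and \eqref{eq:gen}, each factor is $O(N)$ for every lift. Thus
the polynomial $\psi(x)=x^kf(x)$, of degree at most $D=O(r)$, is bounded by $C_k$
at all points $1/N$ with $N\geq r$. Take $D\geq r$ and $a=1/(4D^2)$. Markov's
inequality states that $\max|\psi'|\leq(2D^2/a)\max|\psi|$ on $[0,a]$. The points
$1/N$ in this interval have gaps at most $a^2$, so $\max|\psi|\leq2C_k$ there.
Applying Markov's inequality $k+1$ times, and then Taylor's theorem, gives
\[
 |f(0)|\leq CR^{4k},\qquad|f(x)-f(0)|\leq CR^{4k+4}x.
\]
The denominator is $1+O(R^2x)$. Finally, at fixed indices all moments remain
bounded as $N\to\infty$. So (I3) identifies $f(0)$ with the limiting moment.
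\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\gamma_1=0$]
Here $R^C/N\to0$ for every $C$, and the deterministic term in \eqref{eq:main} tends
to zero. The covariance and coupling bounds in (I3), with the equivalence of
moments for Gaussian quadratic forms, give
\[
 \Bigl\|\sum_{s\in I'}\Bigl(\frac{P_s^2}s-c_d\Bigr)\Bigr\|_{L^p}
 \leq C_p\Bigl(\sqrt{|I'|}+\sum_{s\in I'}\frac1s\Bigr)\leq C_p\sqrt{|I'|}
\]
for every interval $I'$. Hence all joint moments converge in the limit theorem of
(I3). By Lemma~\ref{lem:poly}, the joint moments of $\cZ^*_{N,t,M}$ and the
low-degree statistics have the same limits. These moments determine the limiting
law, which has a finite moment generating function. Lemma~\ref{lem:poly} also
transfers the case $p=4$ of the last display, which gives tightness. Its case $k=1$
gives $\cA_N^*(s)-\cA_N^0(s)=O(R^8/N)$, so the two processes are uniformly close in
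probability.
\end{proof}

\section{Conclusions and spectral interpretation}\label{sec:conclusion}
The Brownian variance rate $4\fp c_d$ of \cite{NS} persists up to times
$N^{2/3+o(1)}$. At the scale $N^{2/3}$ it is the centring that changes.

\paragraph{The drift and the orthogonal form factor.}
The following consistency check is not used in the proofs. Inside the band, the
eigenphases have mean density $2m_0N/(2\pi j(e^{i\theta}))$. The local Heisenberg
time is therefore $t_{\mathrm H}=2m_0N/j(e^{i\theta})$. The orthogonal form factor
is $2\tau-2\tau^2+O(\tau^3)$ at $\tau=s/t_{\mathrm H}$. Integrating its first two
terms over the band, and using \eqref{eq:two}, gives
\[
 \int_{\mathcal I_d}\Bigl(2s-\frac{2s^2}{t_{\mathrm H}}\Bigr)
 \frac{\mathrm d\theta}{2\pi}=c_ds-\frac{s^2}{m_0N}.
\]
After division by $s$, this is the centring in Theorem~\ref{thm:main}. The drift is
thus the Sieber--Richter term, observed by time averaging on a single lift.

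\paragraph{Time scale and scope.}
The cutoff $o(N^{2/3})$ is optimal among cutoffs that apply to all windows. For
short windows at later times, the computation above suggests that
$R\sqrt M/N\to0$ remains the right condition. We have proved this only for
$R\leq N^{2/3+o(1)}$, since the bound $R^{3/2}/N\prec1$ is used throughout
Sections~\ref{sec:pert}--\ref{sec:functional}. The limit theorems hold under the
unconditioned law of the lift. At polynomial times, however, our moment bounds are
conditional on $\Omega$. We therefore do not claim the $L^1$ and
expectation-centred statements of \cite{NS} in that range.

\end{document}
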